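\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PD}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quantitative Antilocality]{Quantitative Antilocality and Optimal Approximation for Analytic Nonlocal Operators}
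\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative unique continuation estimate of optimal order for nonlocal operators with \emph{variable}, real analytic coefficients. If an analytic pseudodifferential operator $P$ violates the transmission condition at the level of its principal symbol, then the values of $u$ and $Pu$ on an arbitrary open set determine the frequencies of $u$ below $\mu$ at the cost $e^{C\mu}$. No extension problem, symmetry or translation invariance is needed, and the order may vary in space. For the associated heat equations we deduce the optimal cost of approximation by exterior data and, for orders larger than one, null controllability from every exterior open set. We also obtain uniqueness and logarithmic stability in the Calder\'on problem for these operators.
\end{abstract}

\maketitle

\section{Introduction}

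The subject of this article is the \emph{quantitative} unique continuation and approximation theory of nonlocal operators with \emph{variable coefficients}. Our model is the stable-like operator
\begin{equation}\label{eq:model}
Lu(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(x+y)\big)\frac{a(x,y/|y|)}{|y|^{n+2s}}\,dy,\qquad s\in(0,1),
\end{equation}
where $a>0$ is real analytic on $\R^n\times S^{n-1}$ and even in its second argument. More generally, $L$ will be an operator on a connected open set $X\subset\R^n$. Given nonempty open sets $\Omega,W\Subset X$ with disjoint closures and a control $f\in L^2(W\times(0,T))$, we consider
\begin{equation}\label{eq:heat}
\begin{split}
(\p_t+L+V)u&=0\ \mbox{ in }\Omega\times(0,T),\\
u&=f\ \mbox{ in }(X\setminus\Omega)\times(0,T),\\
u&=u_0\mbox{ in }\Omega\times\{0\}.
\end{split}
\end{equation}

For $L=(-\D)^s$, Dipierro, Savin and Valdinoci \cite{DSV19} showed that solutions of this equation locally approximate arbitrary functions. R\"uland and Salo estimated the size of the exterior data which this requires.

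\begin{thm*}[\cite{RS20}, Theorem 1]
Let $L=(-\D)^s$, $V=0$, $u_0=0$, and let $\Omega$ be the unit ball. There are $C,\sigma>0$ such that for $\epsilon\in(0,1)$ and $h$ in the unit ball of $H^1_0(\Omega\times(0,T))$ some control with $\|f\|_{L^2}\le\exp(C\epsilon^{-\sigma})$ achieves $\|u-h\|_{L^2(\Omega\times(0,T))}\le\epsilon$.
\end{thm*}

By duality this is a statement on \emph{antilocality}, the property that $u$ and $Lu$ cannot both vanish on an open set unless $u=0$. The same property underlies the fractional Calder\'on problem \cite{GSU20,RS20b}. Its quantification in \cite{RS20} uses the Caffarelli--Silvestre extension, and is thus tied to fractional powers of second order operators. In Section 5.1 of that article the authors ask which nonlocal operators are antilocal. We address the quantitative form of their question.
\begin{itemize}
\item[Q:] \emph{Which feature of a nonlocal operator makes it quantitatively antilocal, and what is the true order of the resulting cost?}
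\end{itemize}

We work with analytic pseudodifferential operators, whose order $m(x)$ may be complex and may depend analytically on $x$ (Definition \ref{def:class}). If $p_0$ is the principal symbol of $L$, we define the \emph{transmission defect}
\begin{equation}\label{eq:q}
q(x,N):=e^{i\pi m(x)/2}p_0(x,N)-e^{-i\pi m(x)/2}p_0(x,-N),\qquad (x,N)\in X\times S^{n-1}.
\end{equation}
It is the difference at $z=i$ of the continuations of $z\mapsto p_0(x,zN)$ from the positive and from the negative half axis. We call $L$ \emph{fully nonlocal} if $q$ has no zeros. Examples are \eqref{eq:model}, its non-symmetric and variable order versions (Example \ref{ex:stable}), and all elliptic operators with even principal symbol and order $m\notin2\mathbb Z$.

Let $L^t$ be the transpose of $L$, and let $\Pi_\mu$ be the Fourier projection onto $\{|\xi|\le\mu\}$. The following is our main result.

\begin{thm}[Quantitative antilocality]\label{thm:main}
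Let $L$ be a fully nonlocal analytic operator on $X$. Let $K\subset X$ be compact, let $W\Subset X$ be open and nonempty, and let $k\in\N_0$. Then there is $C>0$ such that for all $\mu\ge1$ and all $u\in H^{-k}(\R^n)$ supported in $K$
\begin{equation}\label{eq:main}
\|\Pi_\mu u\|_{L^2(\R^n)}\le e^{C\mu}\big(\|u\|_{H^{-k}(W)}+\|L^tu\|_{H^{-k}(W)}\big)+e^{-\mu}\|u\|_{H^{-k}(\R^n)}.
\end{equation}
If $K\setminus\overline W$ has interior points, $e^{C\mu}$ cannot be replaced by $e^{o(\mu)}$.
\end{thm}

For constant order the hypothesis is invariant under transposition, so \eqref{eq:main} holds for $L$ as well. Adding the high frequencies gives, for every $\nu>0$,
\begin{equation}\label{eq:log}
\|u\|_{L^2}\le e^{C\mu}\big(\|u\|_{L^2(W)}+\|L^tu\|_{L^2(W)}\big)+C\mu^{-\nu}\|u\|_{H^\nu},
\end{equation}
which is logarithmic stability with the full exponent $\nu$.

In the applications we assume that
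\begin{equation}\label{eq:E}
L\mbox{ is analytic, fully nonlocal, of constant order }2s>0,\mbox{ and }\re p_0>0.
\end{equation}
No regularity of $\p\Omega$ is required. We write $\Omega_T=\Omega\times(0,T)$ and $W_T=W\times(0,T)$.

\begin{thm}[Optimal cost of approximation]\label{thm:cost}
Assume \eqref{eq:E}, let $V$ be real analytic on $X$, and let $u_0=0$. Let $\nu>0$ and let $\mathcal C\subset\Omega_T$ be compact with nonempty interior. There are $c,C>0$ such that the following holds for all small $\epsilon>0$. For each $h$ in the unit ball of $H^\nu(\R^{n+1})$ with support in $\mathcal C$ there is a control $f$ with
\[
\|u-h\|_{L^2(\Omega_T)}\le\epsilon,\qquad\|f\|_{L^2(W_T)}\le\exp(C\epsilon^{-1/\nu}).
\]
For some such $h$, every control achieving this error has $\|f\|_{L^2(W_T)}\ge\exp(c\epsilon^{-1/\nu})$.
\end{thm}

Since the exponent in \eqref{eq:main} is linear in $\mu$, dissipation of any order larger than one compensates for it. This turns approximate control into exact control.

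\begin{thm}[Null controllability]\label{thm:null}
Assume \eqref{eq:E} with $s>1/2$, and let $V\in L^\infty(\Omega\times(0,1))$. For all $T\in(0,1]$ and $u_0\in L^2(\Omega)$ there is a control with
\[
u(\cdot,T)=0\mbox{ in }\Omega,\qquad\|f\|_{L^2(W_T)}\le\exp\big(CT^{-1/(2s-1)}\big)\|u_0\|_{L^2(\Omega)}.
\]
\end{thm}

Finally, let $W_1,W_2\Subset X\setminus\overline\Omega$ be nonempty and open, possibly disjoint. Let $V\in L^\infty(\Omega)$ be such that $0$ is not a Dirichlet eigenvalue of $L+V$ in $\Omega$. For $f\in C_c^\infty(W_1)$ set $\Lambda_Vf=Lu|_{W_2}$, where $(L+V)u=0$ in $\Omega$ and $u=f$ outside $\Omega$.

\begin{thm}[Calder\'on problem]\label{thm:calderon}
Assume \eqref{eq:E}. Then $\Lambda_V$ determines $V$. If $\chi\in C_c^\infty(\Omega)$ and $\delta:=\|\Lambda_{V_1}-\Lambda_{V_2}\|_{L^2(W_1)\to L^2(W_2)}\le1/2$, then
\[
\|\chi(V_1-V_2)\|_{H^{-2s}(\R^n)}\le C|\log\delta|^{-s}.
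\]
Here $C$ depends on the potentials only through bounds for $\|V_i\|_{L^\infty}$ and for the $L^2$ norms of the Dirichlet inverses of $L+V_i$.
\end{thm}

We compare these statements with earlier work. Liess \cite{L82} used analytic pseudodifferential operators to prove \emph{qualitative} antilocality for complex powers of elliptic operators with analytic coefficients; see also \cite{I86} for stable generators on the line. The idea of comparing two continuations of the symbol is his, and we claim no novelty for the qualitative content of Theorem \ref{thm:main} when the order is constant. Garc\'ia-Ferrero and R\"uland \cite{GR20} quantified this idea, with an unspecified exponent, for constant coefficient operators built from the one-dimensional multiplier $|D_n|^{2s}$. By a moment method they also treated the Hilbert transform and the fractional Laplacian on the line. Qualitative results for other translation invariant operators are found in \cite{CGR22,BS26,Lin26}. For $(-\D)^s$ on an interval, null controllability from the exterior holds exactly when $s>1/2$ \cite{WZ19}, so the range in Theorem \ref{thm:null} cannot be enlarged. We know of no earlier quantitative estimate for general kernels of the form \eqref{eq:model}.

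Our results have some limitations. The constants come from a compactness argument and are not explicit. We do not claim that the exponent in Theorem \ref{thm:calderon} is optimal. The special operators with Lipschitz coefficients in \cite{RS20} are not covered, but for general kernels analyticity cannot be weakened to Gevrey regularity (Remark \ref{rmk:counter}).

The proof of Theorem \ref{thm:main} combines
\begin{itemize}
\item[(i)] a notion of support for \emph{sequences} of distributions, which reduces \eqref{eq:main} to a qualitative statement without any loss in the exponent,
\item[(ii)] two continuations of the action of $L$ on Gaussian wave packets,
\item[(iii)] an inversion of the transmission defect by means of a maximum over moments,
\item[(iv)] a support theorem for the Laplace transform.
\end{itemize}
The use of Gaussians and the maximum principle in (ii) is modelled on Sj\"ostrand's treatment of Holmgren's theorem \cite{S82}, and (iv) resembles the complex analytic step in \cite{T95}. For differential operators, sharp estimates in the spirit of \eqref{eq:main} are due to Lebeau \cite{Le92} and to Laurent and L\'eautaud \cite{LL19}.

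Section \ref{sec:ops} introduces the operators and contains (ii). Section \ref{sec:small} proves the propagation of smallness, and Section \ref{sec:proofs} deduces the four theorems. Section \ref{sec:ext} discusses the necessity of the hypotheses and further classes of operators.

\section{Analytic Operators and Their Action on Gaussians}\label{sec:ops}

\subsection{Notation and well-posedness}
The pairing $\la\cdot,\cdot\ra$ is bilinear, $\la L^tu,h\ra=\la u,Lh\ra$, and $H^{-k}(W)$ is the dual of $H^k_0(W)$. We write $B_\delta\subset\R^n$ for the ball and $\PD_\rho\subset\C^n$ for the closed polydisc, both centred at the origin. For $x\in\C^n$ we set $x^2=x\cdot x$.

\begin{defi}\label{def:class}
Let $m:X\to\C$ be real analytic. A continuous linear map $L:C_c^\infty(X)\to C^\infty(X)$ is an \emph{analytic operator of order $m$} if its kernel $\mathcal K(x,y)$ is real analytic for $x\ne y$, and if each point of $X$ has a complex neighbourhood $\mathcal U$, with $U=\mathcal U\cap\R^n$, such that
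\begin{equation}\label{eq:rep}
Lh(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}p(x,\xi)\hat h(\xi)\,d\xi+\int\mathcal R(x,y)h(y)\,dy,\qquad x\in U,\ h\in C_c^\infty(U).
\end{equation}
Here $\mathcal R$ is real analytic on $U\times U$, and $p$ is measurable, holomorphic in $x\in\mathcal U$ and bounded for $|\xi|\le1$. Moreover, there are holomorphic functions $p_l$ on $\mathcal U\times\{|\im\xi|<\gamma|\re\xi|\}$, positively homogeneous of degree $m(x)-l$ in $\xi$, such that for all $l,J\ge0$
\begin{equation}\label{eq:symbol}
|p_l|\le C^{l+1}l!\quad(|\xi|=1),\qquad\Big|p-\sum_{l<J}p_l\Big|\le C^{J+1}J!\,|\xi|^{d-J}\quad(\xi\in\R^n,\ |\xi|\ge1).
\end{equation}
The constants $\gamma,C>0$ and $d\ge\sup_{\mathcal U}|\re m|$ may depend on $\mathcal U$.
\end{defi}

For constant $m$ these are the classical analytic pseudodifferential operators of \cite{BK67}; see also \cite[Chapter V]{Tr80}. From their calculus we use one fact, and only in Theorem \ref{thm:calderon}: the transpose belongs to the same class and has principal symbol $p_0(x,-\xi)$. Its transmission defect is therefore $q(x,-N)$.

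\begin{exa}\label{ex:stable}
If $p_0$ is even in $\xi$, then $q=2i\sin(\pi m/2)p_0$. Consider \eqref{eq:model} with an analytic function $s=s(x)\in(0,1)$. Then $\mathcal R=0$ and
\[
p(x,\xi)=p_0(x,\xi)=\int_0^\infty\frac{1-\cos r}{r^{1+2s}}\,dr\int_{S^{n-1}}|\omega\cdot\xi|^{2s}a(x,\omega)\,d\omega>0.
\]
To see that $p$ is analytic for $\xi\neq0$, write locally $\xi=|\xi|O(\xi)e_n$ with an analytic orthogonal matrix $O$, and substitute $\omega\mapsto O(\xi)\omega$. Thus $L$ is fully nonlocal. If $a$ is not even and $s\ne1/2$, the corresponding (compensated) operator has the symbol $-\Gamma(-2s)\int(-i\omega\cdot\xi)^{2s}a(x,\omega)\,d\omega$. This has positive real part, and
\[
q(x,N)=\frac{2\pi i}{\Gamma(1+2s)}\int_{\omega\cdot N<0}|\omega\cdot N|^{2s}a(x,\omega)\,d\omega\ne0.
\]
In this case $q$ measures the intensity of the jumps across the hyperplane $N^\perp$.
\end{exa}

Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Under \eqref{eq:E}, the form of $L$ is bounded on this space and satisfies G\aa rding's inequality
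\begin{equation}\label{eq:garding}
\re\la Lh,\bar h\ra\ge c\|h\|_{H^s}^2-C\|h\|_{L^2}^2,\qquad h\in\widetilde H^s(\Omega).
\end{equation}
As $\mathcal K$ is smooth on $\overline\Omega\times\overline W$, we have $Lf\in L^2(\Omega_T)$. By Lions' variational theory, \eqref{eq:heat} has a unique solution with $u-f\in L^2((0,T),\widetilde H^s(\Omega))\cap C([0,T],L^2(\Omega))$. Likewise, for $v\in L^2(\Omega_T)$ and $\varphi_T\in L^2(\Omega)$ the adjoint problem
\begin{equation}\label{eq:dual}
(-\p_t+L^t+V)\varphi=v\mbox{ in }\Omega_T,\qquad\varphi=0\mbox{ outside }\Omega,\qquad\varphi(T)=\varphi_T
\end{equation}
has a unique solution in that space, with norm at most $C(\|v\|_{L^2}+\|\varphi_T\|_{L^2})$. Integration by parts in time gives
\begin{equation}\label{eq:duality}
\la u,v\ra_{\Omega_T}+\la u(T),\varphi_T\ra_\Omega-\la u_0,\varphi(0)\ra_\Omega=-\la f,L^t\varphi\ra_{W_T}.
\end{equation}

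\subsection{Gaussian wave packets}
Suppose that $0\in X$, fix $\lambda>0$, and for a large parameter $\tau$ put
\[
f_\xi(x)=e^{ix\cdot\xi-\lambda\tau x^2}.
\]
Let $g$ be bounded by $1$ on $\R^n$, and also holomorphic and bounded by $1$ on a complex ball $\{|x|<2\delta'\}$. Then
\begin{equation}\label{eq:osc}
\Big|\int gf_\xi\,dx\Big|\le Ce^{-c\tau}\qquad\mbox{for }\xi\in\R^n,\ |\xi|\ge\tau/2,
\end{equation}
with constants depending only on $n,\lambda,\delta'$. Indeed, the region $|x|\ge\delta'$ contributes $O(e^{-c\tau})$. We shift $B_{\delta'}$ by $it\xi/|\xi|$ with $0\le t\le\min\{\delta',1/(4\lambda)\}$, and use $|f_\xi(x+it\xi/|\xi|)|\le e^{-t\tau/4-\lambda\tau|x|^2}$.

Next we introduce the sets
\[
Q^+=\{z\in\C:1\le|z|\le3,\ 0\le\arg z\le3\pi/4\},\qquad Q^-=\{-\bar z:z\in Q^+\},
\]
and $D_r^\pm=\{\zeta\in\C^n:\dist(\zeta,Q^\pm e_n)<r\}$. The boundary of $Q^\pm$ contains the segment $\pm[1,3]$, and $2i$ is an interior point of both $Q^+$ and $Q^-$.

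\begin{lem}[Two continuations]\label{lem:gauss}
Let $L$ be an analytic operator. There are $r\in(0,1/16)$, $\delta_0>0$ and, for large $\tau$, holomorphic functions $\sigma_\tau^\pm(x,\xi)$ on $\{x\in\C^n:|x|<\delta_0\}\times\tau D^\pm_r$ with the following properties.
\begin{itemize}
\item[(i)] As $\tau\to\infty$, $\tau^{-m(x)}\sigma^\pm_\tau(x,\tau\zeta)$ converges uniformly to a bounded function $\sigma^\pm(x,\zeta)$, and $(\sigma^+-\sigma^-)(0,2ie_n)=2^{m(0)}q(0,e_n)$.
\item[(ii)] Let $0<\delta<\delta_0$, let $K'\subset X$ be compact and $k\in\N_0$. There are $c,C,k'>0$ such that for all real $\xi\in\tau D_r^\pm$ and all $\chi\in C_c^\infty(B_\delta)$ with $\chi=1$ on $B_{\delta/2}$
\[
\|L(\chi f_\xi)-\chi\,\sigma_\tau^\pm(\cdot,\xi)f_\xi\|_{C^k(K')}\le Ce^{-c\tau}\|\chi\|_{C^{k'}}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For small $r$, and with the principal branch of the power, set
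\[
p_l^\pm(x,\zeta)=(\pm\zeta_n)^{m(x)-l}\,p_l(x,\pm\zeta/\zeta_n),\qquad\zeta\in D^\pm_{4r}.
\]
These functions are holomorphic, are bounded by $C_1^{l+1}l!$, and agree with $p_l$ at real points. We extend them by homogeneity, and put $p^\pm_\tau=\sum_{l<J}p_l^\pm$ with $J=\lfloor\tau/C_2\rfloor$. If $C_2$ is large, then
\begin{equation}\label{eq:trunc}
\tau^{-m(x)}p^\pm_\tau(x,\tau\zeta)=p_0^\pm(x,\zeta)+O(\tau^{-1})\mbox{ on }D_{4r}^\pm,\qquad p-p_\tau^\pm=O(e^{-c\tau})\mbox{ on }\R^n\cap\tau D^\pm_{4r},
\end{equation}
the latter by \eqref{eq:symbol}. Choose $\delta_0$ with $2\lambda\delta_0<r$ and $\{|x|\le\delta_0\}\subset\mathcal U$. We define
\[
\sigma^\pm_\tau(x,\xi)=\int_{|\omega|<r\tau}p_\tau^\pm(x,\xi+\omega+2i\lambda\tau x)\,\gamma_\tau(\omega)\,d\omega,\qquad\gamma_\tau(\omega)=(4\pi\lambda\tau)^{-n/2}e^{-\omega^2/(4\lambda\tau)}.
\]
The probability density $\gamma_\tau$ is concentrated on the scale $\sqrt\tau$. Hence (i) holds with $\sigma^\pm(x,\zeta)=p_0^\pm(x,\zeta+2i\lambda x)$.

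In (ii), a change of $\chi$ alters $\chi f_\xi$ by an exponentially small amount in every $C^{k}$ norm. So we may consider one fixed $\chi$. All derivatives of the expression in (ii) are polynomially bounded in $\tau$. By interpolation it therefore suffices to treat $k=0$.

For $|x|\ge\delta$ the claim is \eqref{eq:osc}, applied to $\mathcal K(x,\cdot)\chi$. For $|x|<\delta$ we use \eqref{eq:rep}. The term with $\mathcal R$ is $O(e^{-c\tau})$ by \eqref{eq:osc}. In the other term $\chi$ may be dropped, since $(1-\chi)f_\xi$ is exponentially small in $\mathcal S(\R^n)$. Computing $\hat f_\xi$ and using \eqref{eq:trunc}, we find
\[
L(\chi f_\xi)(x)=e^{ix\cdot\xi}\int_{|\omega|<r\tau}p_\tau^\pm(x,\xi+\omega)e^{ix\cdot\omega}\gamma_\tau(\omega)\,d\omega+O(e^{-c\tau}).
\]
We shift the domain of integration by $2it\lambda\tau x$, $0\le t\le1$. The modulus of $e^{ix\cdot\omega}\gamma_\tau(\omega)$ does not increase during the shift, so the lateral boundary $|\re\omega|=r\tau$ contributes $O(e^{-c\tau})$. At $t=1$ this factor becomes $e^{-\lambda\tau x^2}\gamma_\tau(\re\omega)$, and we obtain $\sigma_\tau^\pm(x,\xi)f_\xi(x)$.
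\end{proof}

\section{Propagation of Smallness}\label{sec:small}

We will prove Theorem \ref{thm:main} by contradiction. For this we fix integers $\mu=\mu_j\to\infty$ and study sequences indexed by $j$. The index is mostly suppressed, and all estimates are meant for large $j$.

\begin{defi}
A sequence of numbers $z_j$ is \emph{null} if $|z_j|^{1/\mu_j}\to0$. A sequence $h$ in $C_c^\infty(U)$ is \emph{moderate} in the open set $U$ if its supports lie in a fixed compact subset of $U$ and, for some $A\ge1$,
\[
\|\p^\alpha h\|_{L^\infty}\le A^\mu\mu^{|\alpha|}\qquad\mbox{for }|\alpha|\le\mu/A.
\]
A sequence of distributions $u$ is \emph{negligible} in $U$ if $\la u,h\ra$ is null for every $h$ which is moderate in $U$.
\end{defi}

By a \emph{cutoff} we mean a sequence $\chi\ge0$, supported in a fixed compact set, with $|\p^\alpha\chi|\le(C\mu)^{|\alpha|}$ for $|\alpha|\le\mu$. There are cutoffs which equal $1$ on a given compact set and are supported in a given neighbourhood of it; these are the Ehrenpreis cutoffs of \cite[Theorem 1.4.2]{H90}.

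Products of moderate sequences are moderate. By Cauchy's estimates, moderateness is also preserved under multiplication by functions which are holomorphic and $O(e^{C\mu})$ in a fixed complex neighbourhood of the supports. The partitions of unity $\chi_1,\chi_2(1-\chi_1),\dots$ show that negligibility is a local property. Integration by parts gives, for moderate $h$,
\begin{equation}\label{eq:tail}
|\hat h(\xi)|\le CA^\mu\big(\sqrt n\,\mu/|\xi|\big)^{\lfloor\mu/A\rfloor}.
\end{equation}

\begin{lem}\label{lem:moderate}
Let $L$ be an analytic operator, let $h$ be moderate in $X$ and let $\chi$ be a cutoff in $X$. Then $\chi Lh$ is moderate, with constants which depend on $h$ only through $A$ and the compact set containing its supports.
\end{lem}

\begin{proof}
By a partition of unity we may assume that the supports of $h$ and $\chi$ are either separated or contained in a compact subset of one set $U$ from Definition \ref{def:class}. Analytic kernels map $h$ to holomorphic functions of size $O(A^\mu)$, so only the first term in \eqref{eq:rep} remains. Its derivative of order $\alpha$ is a sum of $2^{|\alpha|}$ terms, each bounded by
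\[
\int|\xi^\beta\,\p_x^{\alpha-\beta}p(x,\xi)\,\hat h(\xi)|\,d\xi\le C(C\mu)^{|\alpha-\beta|}\max_{|\beta'|\le d+n+2}\|\p^{\beta+\beta'}h\|_{L^\infty}
\]
for some $\beta\le\alpha$. For $|\alpha|\le\mu/(2A)$ the sum is at most $(CA)^\mu\mu^{|\alpha|}$.
\end{proof}

In the rest of this section $L$ is an analytic operator and $u$ is a bounded sequence in $H^{-k}(\R^n)$ with supports in a compact set $K\subset X$. On compact subsets of $X$, both $u$ and $L^tu$ are then uniformly bounded distributions of a fixed order. We first propagate the smallness of $L^tu$ through regions where $u$ is small.

\begin{lem}\label{lem:interior}
Let $u$ be negligible in a connected open set $U\subset X$. If $L^tu$ is negligible in a nonempty open subset of $U$, then it is negligible in $U$.
\end{lem}

\begin{proof}
Let $B\Subset U$ be a ball and let $\chi$ be a cutoff in $U$ which equals $1$ near $\overline B$. In $B$ we have
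\[
L^tu=L^t(\chi u)+g,\qquad g(y)=\la u,(1-\chi)\mathcal K(\cdot,y)\ra.
\]
The first term is negligible by Lemma \ref{lem:moderate}. The function $g$ is holomorphic and $O(\mu^C)$ in a fixed complex neighbourhood of $\overline B$.

Suppose that $L^tu$, and hence $g$, is negligible in a nonempty open subset of $B$. Testing with $\bar g$ times a cutoff shows that $\|g\|_{L^2(B')}$ is null for some ball $B'\subset B$. Propagation of smallness for analytic functions \cite{V99} gives $\sup_B|g|\le\mu^C\|g\|^\theta_{L^2(B')}$ with a fixed $\theta>0$. So $\sup_B|g|$ is null, and $L^tu$ is negligible in $B$. A chain of balls completes the proof.
\end{proof}

The central step enlarges the region in which $u$ is small.

\begin{prop}\label{prop:holmgren}
Let $B\Subset X$ be a ball with outer unit normal $N$ at $x_0\in\p B$, and let $q(x_0,N)\ne0$. Let $a$ be a fixed function which is real analytic near $\overline B$. If $u$ and $L^tu-a$ are negligible in $B$, then $u$ is negligible in a neighbourhood of $x_0$.
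\end{prop}

\begin{proof}
After a rigid motion, $x_0=0$, $N=e_n$ and $B=\{x_n<-\kappa|x|^2\}$ with $\kappa>0$. We apply Lemma \ref{lem:gauss} with $\lambda=3\kappa$, and write $\xi_0=2i\tau e_n$ and $q_\tau=\sigma_\tau^+-\sigma_\tau^-$. By part (i) there are $\rho>0$ and $r_0\in(0,r)$ such that, for large $\tau$,
\begin{equation}\label{eq:elliptic}
C^{-1}\tau^{\re m(x)}\le|q_\tau(x,\xi)|\le C\tau^{\re m(x)}\qquad\mbox{for }x\in\PD_{2\rho},\ |\xi-\xi_0|\le r_0\tau.
\end{equation}
We may assume that $a$ is holomorphic on $\PD_{2\rho}$. Let $\delta=\rho/4$, and let $\chi$ be a cutoff in $B_\delta$ which equals $1$ on $B_{\delta/2}$.

In Steps 1--3 we let $M>1$ be arbitrary and take
\[
\mu\le\tau\le M\mu.
\]
The estimates hold uniformly in this range once $j$ is large. The threshold for $j$ depends on $M$, but \emph{no constant does}.

\emph{Step 1: Subexponential bounds.} Let $\eta>0$. We claim that for large $j$
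\begin{equation}\label{eq:star}
|\la u,\chi gf_\xi\ra|+|\la L^tu-a,\chi gf_\xi\ra|\le e^{\eta\tau}\sup_{\PD_{\rho/2}}|g|
\end{equation}
for all holomorphic $g$ and all $\xi$ with $|\xi|\le4\tau$ and $\im\xi=te_n$, $0\le t\le3\tau$.

Normalize $\sup|g|=1$. Let $\theta$ be a cutoff in $B$ which equals $1$ on the compact set $\{x_n\le-\kappa|x|^2-\eta/4\}$. For every admissible choice of $g_j,\xi_j,\tau_j$, the sequence $\theta\chi gf_\xi$ is moderate in $B$. Its contribution is therefore null, uniformly in these parameters. On the support of $1-\theta$ we have
\[
|f_\xi(x)|=e^{-tx_n-3\kappa\tau|x|^2}\le e^{3\eta\tau/4}.
\]
A fixed number of derivatives of $(1-\theta)\chi gf_\xi$ costs only a power of $\tau$. This proves \eqref{eq:star}.

\emph{Step 2: Comparison of the two continuations.} Consider the holomorphic functions
\[
G(\xi)=\la L^tu-a,\chi f_\xi\ra,\qquad H^\pm(\xi)=\la u,\chi\,\sigma_\tau^\pm(\cdot,\xi)f_\xi\ra.
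\]
Let $\omega$ be real with $|\omega|\le r_0\tau$. By \eqref{eq:star}, the function $z\mapsto(G-H^\pm)(\tau ze_n+\omega)$ is bounded by $e^{2\eta\tau}$ on $Q^\pm$. By Lemma \ref{lem:gauss}(ii) and \eqref{eq:osc}, it is bounded by $e^{-c\tau}$ on $\pm[1,3]$, with $c$ independent of $\eta$. For small $\eta$, the two constants theorem shows that it is exponentially small at $z=2i$. Subtracting the two estimates eliminates $G$. Hence $H:=H^+-H^-$ satisfies
\[
|H(\xi_0+\omega)|\le e^{-2c_1\tau}\qquad\mbox{for real }|\omega|\le r_0\tau,
\]
with some $c_1>0$.

For complex $|\omega|\le r_0\tau$ we have the trivial bound $e^{C\tau}$. Given $\omega=\omega'+i\omega''$ with $|\omega|\le r_0\tau/4$, we apply the two constants theorem to $z\mapsto H(\xi_0+\omega'+z\omega''/|\omega''|)$ in the upper half disc of radius $r_0\tau/2$. The harmonic measure of the arc at $i|\omega''|$ is $O(|\omega''|/\tau)$. So there is $r_1>0$ with $\sqrt n\,r_1\le r_0/4$ and
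\begin{equation}\label{eq:H}
|H(\xi_0+\omega)|\le e^{-c_1\tau}\qquad\mbox{for }\omega\in\PD_{r_1\tau}.
\end{equation}

\emph{Step 3: Inversion of the defect.} Put
\[
\tilde u=\chi f_{\xi_0}\,q_\tau(\cdot,\xi_0)\,u,\qquad b(x,\omega)=\frac{q_\tau(x,\xi_0+\omega)}{q_\tau(x,\xi_0)}.
\]
Then $H(\xi_0+\omega)=\la\tilde u,b(\cdot,\omega)e^{ix\cdot\omega}\ra$ and $b(x,0)=1$. By \eqref{eq:elliptic}, $|b|\le C$ on $\PD_{2\rho}\times\PD_{r_1\tau}$. We estimate the largest normalized moment
\[
\mathfrak m:=\sup_\alpha\rho^{-|\alpha|}|\la\tilde u,x^\alpha\ra|.
\]
Inequality \eqref{eq:star} with $g=x^\alpha q_\tau(\cdot,\xi_0)$ gives, for any $\eta>0$ and large $j$,
\begin{equation}\label{eq:high}
\rho^{-|\alpha|}|\la\tilde u,x^\alpha\ra|\le C\tau^de^{\eta\tau}2^{-|\alpha|}\qquad\mbox{for all }\alpha.
\end{equation}
In particular $\mathfrak m<\infty$. Expanding a holomorphic function $g$ in its Taylor series, we also have
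\begin{equation}\label{eq:taylor}
|\la\tilde u,x^\alpha g\ra|\le2^n\rho^{|\alpha|}\,\mathfrak m\sup_{\PD_{2\rho}}|g|.
\end{equation}
With $D=-i\p_\omega$, the Leibniz rule yields
\[
\la\tilde u,x^\alpha\ra=D^\alpha H(\xi_0)-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\la\tilde u,x^{\alpha-\beta}D^\beta b(\cdot,0)\ra.
\]
Let $|\alpha|\le\epsilon\tau$ and set $\vartheta=\epsilon/(\rho r_1)$. We use Cauchy's estimates in $\omega$, the bound $\binom\alpha\beta\beta!\le(\epsilon\tau)^{|\beta|}$, and \eqref{eq:H}, \eqref{eq:taylor}. For a sufficiently small fixed $\epsilon>0$ this gives
\[
\rho^{-|\alpha|}|\la\tilde u,x^\alpha\ra|\le\vartheta^{|\alpha|}e^{-c_1\tau}+C\mathfrak m\sum_{\beta\ne0}\vartheta^{|\beta|}\le e^{-c_1\tau}+\frac{\mathfrak m}2.
\]
For $|\alpha|>\epsilon\tau$ we use \eqref{eq:high} with $\eta=\epsilon/4$. Together these bounds show that
\[
\mathfrak m\le\max\{2e^{-c_1\tau},\ C\tau^de^{-\epsilon\tau/4}\}.
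\]
Now apply \eqref{eq:taylor} with $\alpha=0$ to $g/q_\tau(\cdot,\xi_0)$. Note that $f_{\xi_0}=e^{-\tau\Phi}$ with $\Phi(x)=2x_n+\lambda x^2$. We obtain $c_2>0$ such that for all holomorphic $g$
\begin{equation}\label{eq:laplace}
|\la u,\chi ge^{-\tau\Phi}\ra|\le e^{-c_2\tau}\sup_{\PD_{2\rho}}|g|,\qquad\mu\le\tau\le M\mu.
\end{equation}

\emph{Step 4: From the Laplace transform to the support.} Let $\psi$ be a cutoff in $(-c_2,c_2)$ which equals $1$ on $[-c_2/2,c_2/2]$. For $\xi\in\R^n$ and $z\in\C$ set
\[
I(\xi)=\la u,\chi\,\psi(\Phi)e^{ix\cdot\xi}\ra,\qquad F(z)=\la u,\chi e^{ix\cdot\xi}e^{-z\Phi}\ra.
\]
We claim that $\sup_{|\xi|\le R\mu}|I(\xi)|$ is null for every fixed $R\ge1$. Below, $|\xi|\le R\mu$, and constants $C_R$ may depend on $R$ but not on $M$.

The function $F$ is entire, and
\begin{equation}\label{eq:Ftriv}
|F(z)|\le C(R\mu+|z|)^ke^{C|\re z|}.
\end{equation}
By \eqref{eq:laplace} and \eqref{eq:Ftriv}, we have $|e^{c_2z}F(z)|\le e^{C_R\mu}$ on the segments $[0,M\mu]$ and $i[-M\mu,M\mu]$, for large $j$. On $|z|=M\mu$ we have the bound $e^{CM\mu}$. In a quarter disc of radius $M\mu$, the harmonic measure of the arc at $z$ is at most $2(|z|/M\mu)^2$, as one sees by squaring $z$. The maximum principle in the two quarter discs therefore gives
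\begin{equation}\label{eq:F}
|F(z)|\le e^{C_R\mu-c_2\re z}\qquad\mbox{for }\re z\ge0,\ |z|\le\sqrt M\mu.
\end{equation}
The function $\Psi(z)=\int\psi(t)e^{zt}\,dt$ satisfies $|\Psi(z)|\le C(C\mu/|z|)^\mu e^{c_2\re z}$ for $\re z\ge0$. By Fourier inversion,
\[
I(\xi)=\frac1{2\pi i}\int_{i\R}F(z)\Psi(z)\,dz.
\]
We replace the part $|z|\le\sqrt M\mu$ of the contour by the right semicircle. Using \eqref{eq:F} on the semicircle and \eqref{eq:Ftriv} on the rest, we find $|I(\xi)|\le(C_R/\sqrt M)^\mu$ for large $j$. Since $M$ is arbitrary, the claim follows.

Finally, let $h$ be moderate in $U:=B_{\delta/2}\cap\{|\Phi|<c_2/2\}$, which is a neighbourhood of $0$. Then
\[
\la u,h\ra=(2\pi)^{-n}\int\hat h(\xi)I(\xi)\,d\xi.
\]
The part $|\xi|\le R\mu$ is null. On the rest we use \eqref{eq:tail} and $|I(\xi)|\le C(\mu+|\xi|)^k$. Thus $\limsup_j|\la u,h\ra|^{1/\mu}\le A(\sqrt n/R)^{1/A}$. Letting $R\to\infty$ shows that $u$ is negligible in $U$.
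\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:calderon}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\mathcal O(u)=\|u\|_{H^{-k}(W)}+\|L^tu\|_{H^{-k}(W)}$. It suffices to find $C$ such that for all integers $\mu\ge C$
\begin{equation}\label{eq:sup}
\sup_{|\xi|\le\mu}|\hat u(\xi)|\le e^{C\mu}\mathcal O(u)+e^{-\mu}\|u\|_{H^{-k}}.
\end{equation}
Indeed, \eqref{eq:main} follows from \eqref{eq:sup} with $\lceil C'\mu\rceil$ in place of $\mu$, for large $C'$.

If \eqref{eq:sup} fails for every $C$, there are integers $\mu_j\ge j$, points $|\xi_j|\le\mu_j$ and distributions $u_j$ supported in $K$ with
\[
\|u_j\|_{H^{-k}}=1,\qquad|\hat u_j(\xi_j)|>e^{j\mu_j}\mathcal O(u_j)+e^{-\mu_j}.
\]
Since $|\hat u_j(\xi_j)|\le C\mu_j^k$, the sequence $\mathcal O(u_j)$ is null. Let $U\subset X$ be the largest open set in which both $u$ and $L^tu$ are negligible. It contains $W$.

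Suppose that $U\ne X$. As $X$ is connected, there is a ball $B\subset U$ with $B\Subset X$ and a point $x_0\in\p B\setminus U$. By Proposition \ref{prop:holmgren} with $a=0$, the sequence $u$ is negligible in a ball around $x_0$. By Lemma \ref{lem:interior}, so is $L^tu$. This contradicts $x_0\notin U$. Hence $U=X$.

Let $\chi$ be a cutoff in $X$ which equals $1$ near $K$. The sequence $\chi e^{-ix\cdot\xi_j}$ is moderate, so $\hat u_j(\xi_j)$ is null. This contradicts $|\hat u_j(\xi_j)|>e^{-\mu_j}$ and proves \eqref{eq:sup}.

For the optimality, let $0$ be an interior point of $K\setminus\overline W$. Take $u=\chi_0f_{\tau e_n}$, where $\chi_0$ is a fixed test function with small support which equals $1$ near $0$. Then $\|\Pi_{2\tau}u\|_{L^2}\ge c\tau^{-n/4}$, while $\mathcal O(u)\le Ce^{-c\tau}$ by \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Norms without subscript are $L^2$ norms in space and time.

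\emph{Step 1: Upper bound.} As in \cite{FZ00,RS20} we argue by duality. Let $\varphi$ solve \eqref{eq:dual} with $\varphi_T=0$. The set $\{u|_{\Omega_T}+e:\|f\|\le\Theta,\ \|e\|\le\epsilon\}$ is convex and weakly compact. By \eqref{eq:duality} and the Hahn--Banach theorem, it contains $h$ provided that
\begin{equation}\label{eq:HB}
|\la h,v\ra|\le\epsilon\|v\|+\Theta\|L^t\varphi\|_{L^2(W_T)}\qquad\mbox{for all }v\in L^2(\Omega_T).
\end{equation}

Let $\mu$ run through the integers, and let $\chi(x,t)$ be a cutoff in $\Omega_T$ which equals $1$ on $\mathcal C$. Let $h_\mu$ be $\chi$ times the projection of $h$ onto the space-time frequencies of size at most $\mu$. Then $\|h-h_\mu\|\le\mu^{-\nu}$. The functions $h_\mu(\cdot,t)$ and $\p_th_\mu(\cdot,t)$ are moderate, uniformly in $t$ and $h$. By Lemma \ref{lem:moderate} the same is true of
\[
g=\tilde\chi\,(\p_t+L+V)h_\mu,
\]
where $\tilde\chi$ is a cutoff in $X$ which equals $1$ on $\overline\Omega$. So $\|g\|\le CA^\mu$, and \eqref{eq:tail} gives $\|(1-\Pi_{R\mu})g\|\le e^{-\mu}$ for a large fixed $R\ge1+\log A$.

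Since $h_\mu\in C_c^\infty(\Omega_T)$, we have $\la h_\mu,v\ra=\la g,\varphi\ra$. We apply Theorem \ref{thm:main} with $K=\overline\Omega$ and $k=0$ at each time, and use $\|\varphi\|\le C\|v\|$. This yields
\[
|\la h_\mu,v\ra|\le\|g\|\,\|\Pi_{R\mu}\varphi\|+e^{-\mu}\|\varphi\|\le e^{C\mu}\|L^t\varphi\|_{L^2(W_T)}+Ce^{-\mu}\|v\|.
\]
Choosing $\mu=\lceil C\epsilon^{-1/\nu}\rceil$ proves \eqref{eq:HB} with $\Theta=\exp(C\epsilon^{-1/\nu})$.

\emph{Step 2: Lower bound.} After a translation, $\mathcal C$ contains the support of $\varphi=\theta(t)\chi_0(x)f_{\tau e_n}(x)$, where $\theta\ne0$ and $\chi_0$ are fixed real test functions and $\chi_0=1$ near $0$. We have $\|\varphi\|\simeq\tau^{-n/4}$ and $\|\varphi\|_{H^\nu}\simeq\tau^\nu\|\varphi\|$, and likewise for the spatial Sobolev norms. Set
\[
v=(-\p_t+L^t+V)\varphi|_{\Omega_T},\qquad h=\bar\varphi/\|\varphi\|_{H^\nu}.
\]
For large $\tau$ we have $\|v\|\le C\tau^{2s}\|\varphi\|$, and \eqref{eq:garding} gives $\re\la\bar\varphi,v\ra\ge c\tau^{2s}\|\varphi\|^2$. Hence $|\la h,v\ra|\ge c_0\tau^{-\nu}\|v\|$ and $\|v\|\ge c\tau^{2s-n/4}$. Choose $\tau$ so that $c_0\tau^{-\nu}=2\epsilon$. If $\|u-h\|_{L^2(\Omega_T)}\le\epsilon$, then \eqref{eq:duality} and \eqref{eq:osc} give
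\[
\epsilon\|v\|\le|\la u,v\ra|=|\la f,L^t\varphi\ra|\le Ce^{-c\tau}\|f\|.
\]
This is the asserted lower bound.
\end{proof}

\begin{rmk}
Let $\Omega$ be Lipschitz and let $h$ lie in the unit ball of $H^1_0(\Omega_T)$, as in \cite{RS20}. Truncation near the boundary and mollification give $h_\mu\in C_c^\infty(\Omega_T)$ with $\|h-h_\mu\|\le C/\mu$ and $\|h_\mu\|_{H^l}\le C_l\mu^l$ for all $l$. Then $\|(1-\Pi_{\mu^\sigma})g\|\le C/\mu$ for every $\sigma>1$. Step 1 thus gives the cost $\exp(C\epsilon^{-\sigma})$ for every $\sigma>1$, and Step 2 excludes every $\sigma<1$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $\varphi$ solve \eqref{eq:dual} with $v=0$. Put $\beta=1/(2s-1)$ and
\[
E(t)=\|\varphi(T-t)\|^2_{L^2(\Omega)},\qquad O(t)=\|L^t\varphi(T-t)\|^2_{L^2(W)}.
\]
By \eqref{eq:duality} and the Hahn--Banach theorem, it suffices to prove $E(T)\le e^{CT^{-\beta}}\int_0^TO\,dt$.

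Inequality \eqref{eq:garding} gives $E'\le-c\|\varphi(T-t)\|_{H^s}^2+CE$. Combining this with \eqref{eq:log} for $\nu=s$, we obtain
\[
E'\le-c_1\mu^{2s}E+e^{C_1\mu}O\qquad\mbox{for all large }\mu.
\]
We conclude with the telescoping argument of \cite{M10}. Let $t_l=2^{-l}T$ and $\mu_l=b\,t_{l+1}^{-\beta}$, where $b$ is large and $c_1b^{2s-1}\ge C_1(2^\beta-1)$. Then $\mu_{l+1}=2^\beta\mu_l$ and $\mu_l^{2s}(t_l-t_{l+1})=b^{2s-1}\mu_l$. Integrating over $[t_{l+1},t_l]$ with $\mu=\mu_l$ gives
\[
e^{-C_1\mu_l}E(t_l)\le e^{-C_1\mu_{l+1}}E(t_{l+1})+\int_{t_{l+1}}^{t_l}O\,dt.
\]
As $E$ is bounded, summation over $l\ge0$ yields $E(T)\le e^{C_1\mu_0}\int_0^TO\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calderon}]
Let $G_i$ be the Dirichlet inverse of $L+V_i$. We regard
\[
S=G_1-G_2=G_2(V_2-V_1)G_1
\]
as an operator on $L^2(\R^n)$, by restriction and extension by zero. By \eqref{eq:garding}, $S$ and $S^t$ are bounded from $L^2$ to $\widetilde H^s(\Omega)$. Let $L_1:L^2(W_1)\to L^2(\Omega)$ and $L_2:L^2(\Omega)\to L^2(W_2)$ be the bounded operators induced by $L$. Then $\Lambda_{V_1}-\Lambda_{V_2}=-L_2SL_1$.

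Both $L$ and $L^t$ are fully nonlocal. Theorem \ref{thm:main} on $W_2$, at frequency $R\mu$ with $R\ge1$, gives
\[
\|L_1^tS^t\Pi_\mu\|=\|\Pi_\mu SL_1\|\le e^{CR\mu}\delta+Ce^{-R\mu}.
\]
A second application, now on $W_1$, gives
\[
\|\Pi_\mu S^t\Pi_\mu\|\le e^{C\mu}\big(e^{CR\mu}\delta+Ce^{-R\mu}\big)+Ce^{-\mu}.
\]
We take $R=C+1$. Since $\|(1-\Pi_\mu)S\|+\|S(1-\Pi_\mu)\|\le C\mu^{-s}$, it follows that $\|S\|\le e^{C'\mu}\delta+C'\mu^{-s}$ for all $\mu\ge1$. Hence $\|S\|\le C|\log\delta|^{-s}$.

Let $\tilde\chi\in C_c^\infty(\Omega)$ equal $1$ on $\supp\chi$. For $\psi\in C_c^\infty(\R^n)$ we have
\[
\Big|\int(V_2-V_1)\chi\psi\,dx\Big|=\big|\la S(L+V_1)(\chi\psi),(L^t+V_2)\tilde\chi\ra_\Omega\big|\le C\|S\|\,\|\psi\|_{H^{2s}}.
\]
This proves the estimate. If $\delta=0$, then $S=0$ and $V_1=V_2$.
\end{proof}

\section{Sharpness and Extensions to Further Operators}\label{sec:ext}

\subsection{The role of the hypotheses}
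The transmission defect plays the part which the principal symbol has in Holmgren's theorem. For homogeneous multipliers it decides local uniqueness completely.

\begin{cor}\label{cor:local}
Let $L$ be an analytic operator, and let $B\Subset X$ be a ball with outer unit normal $N$ at $x_0\in\p B$. Suppose that $u\in\mathcal E'(X)$ vanishes in $B$ and that $L^tu|_B$ extends analytically to a neighbourhood of $\overline B$. If $q(x_0,N)\ne0$, then $u=0$ near $x_0$.

Conversely, if $L=p_0(D)$ on $\R^n$ with $\re m>0$ and $q(N)=0$, then this conclusion fails for some $u$.
\end{cor}

\begin{proof}
Proposition \ref{prop:holmgren} with $\mu_j=j$ shows that the constant sequence $u$ is negligible in a neighbourhood $U$ of $x_0$. Let $h\in C_c^\infty(U)$, and let $\chi$ be a cutoff in $U$ which equals $1$ on $\supp h$. Then $\chi\Pi_\mu h$ is moderate and converges to $h$ in $C_c^\infty(U)$. Hence $\la u,h\ra=0$.

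If $q(N)=0$, then $p_0(zN)$, $z\in\R$, is the boundary value of $z^mp_0(N)$ from the upper half plane. Let $g\in C_c^\infty(\R)$ with $0\in\supp g\subset[0,1]$, and put $w(x)=g((x-x_0)\cdot N)$. By the Paley--Wiener theorem, $L^tw=0$ where $(x-x_0)\cdot N<0$. Let $\chi_0\in C_c^\infty(\R^n)$ equal $1$ near $\overline B$. The kernel of $L$ is analytic and homogeneous of degree $-n-m$ off the diagonal, so $L^t((1-\chi_0)w)$ is analytic near $\overline B$. Thus $u=\chi_0w$ is a counterexample.
\end{proof}

\begin{rmk}\label{rmk:counter}
Neither the analyticity nor the homogeneous expansion in Definition \ref{def:class} can be dropped.

(a) Let $K\cap\overline W=\emptyset$. Modify $|y|^{-n-2s}$ on a compact subset of $\R^n\setminus\{0\}$ so that it is even, positive, Gevrey regular, and constant on $\overline W-K$. Then $L^tu=0$ in $W$ for every $u$ with support in $K$ and mean zero; compare \cite[Section 2]{BS26}.

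(b) For $s\in(0,1)$ the symbol $p(\xi)=\sum_{l\ge0}4^{sl}\xi^2/(\xi^2+4^l)$ is holomorphic in a cone around $\R^n$ and comparable to $|\xi|^{2s}$ for real $|\xi|\ge1$. Let $e(\xi)=\prod_{l\ge0}(1+4^{-l}\xi^2)$. Both $e$ and $pe$ are entire of order zero. If $g\ne0$ is a Gevrey function supported in a ball, then $u=e(D)g\neq0$ and $p(D)u$ are supported in the same ball, by the Paley--Wiener theorem.
\end{rmk}

\subsection{Degenerate defects, sums and systems}
The argument applies in several other situations.

\begin{prop}
Estimate \eqref{eq:main} also holds in each of the following cases.
\begin{itemize}
\item[(a)] $L$ is an analytic operator on $\R^n$, the set $W$ meets the unbounded component of $\R^n\setminus K$, and $q(\cdot,N_0)$ has no zeros in $K$ for \emph{one} direction $N_0$.
\item[(b)] $L=L_0+L_1+\dots+L_J$ is a sum of analytic operators and $L_0$ is fully nonlocal. Each $L_i$ with $i\ge1$ either satisfies $\re m_i<\re m_0$, or has integer order $m_i$ and symbols with $p_l(x,-\xi)=(-1)^{m_i-l}p_l(x,\xi)$ for all $l$.
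\item[(c)] $L$ is a square matrix of analytic operators of order $m$, and $\det q$ has no zeros.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:interior}, the set $U$ in the proof of Theorem \ref{thm:main} contains the unbounded component of $\R^n\setminus K$. If the compact set $\R^n\setminus U$ is nonempty, choose $x_0$ in it to minimize $x\cdot N_0$. Then $B$ can be taken with outer normal $N_0$ at $x_0$. If $x_0\in K$, Proposition \ref{prop:holmgren} applies, and otherwise $u$ vanishes near $x_0$. The rest of the proof is unchanged.

(b) Lemmas \ref{lem:gauss}(ii) and \ref{lem:moderate} are additive in $L$, so only \eqref{eq:elliptic} has to be checked. Summands of the first kind contribute $o(\tau^{\re m_0(x)})$ to $q_\tau$ for $x$ near $0$. For summands of the second kind we have $p_l^+=p_l^-$ near $2ie_n$, so they do not contribute at all.

(c) We regard $u$ and its moments as row vectors. In Step 3 of Proposition \ref{prop:holmgren} we take $\tilde u=\chi f_{\xi_0}u\,q_\tau(\cdot,\xi_0)$ and $b=q_\tau(\cdot,\xi_0)^{-1}q_\tau(\cdot,\xi_0+\omega)$. All estimates remain valid.
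\end{proof}

\subsection{Local contributions}
In the proof of Theorem \ref{thm:null} the full equation enters only through its energy inequality, since local terms do not appear on the right of \eqref{eq:duality}. Consider for instance
\[
\p_t-\nabla\cdot A(x,t)\nabla+L+V
\]
with $A$ bounded, measurable and uniformly elliptic, and with $L$ as in \eqref{eq:E} for any $s\in(0,1)$. The energy space is $H^1_0(\Omega)$. The same proof, using \eqref{eq:log} with $\nu=1$, gives null controllability from every exterior open set $W$ at the cost $e^{C/T}$.

\end{document}
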